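\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,amscd,shuffle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\HB}{\mathcal{H}^A_{BCK}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\arb}{\mathfrak{a}}

\title[The arborified Hoffman exponential]
{One-letter words and the arborified Hoffman exponential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The purpose of this note is to give a short and self-contained proof of the theorem of Bruned, Curry and Ebrahimi-Fard on the arborified Hoffman exponential, including its uniqueness and the formula for its adjoint. Both sides of their identity are coalgebra morphisms into a space of words, so only their one-letter terms have to be compared. On one side this term comes from a single contraction, and on the other it obeys the recursion that defines the tree factorial. Hoffman's isomorphism theorem is not used, and follows as a corollary.
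\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}
\label{sect:intro}

The solution of a controlled differential equation
\[
	dY_t=\sum_i f_i(Y_t)\,dX^i_t
\]
can be expanded in multiple integrals of $X$ indexed by decorated rooted trees. A rule for integration by parts turns these into iterated integrals, which are indexed by words. For Stratonovich integrals the rule is encoded by the shuffle product, and the passage from trees to words is the arborification $\arb$. For It\^o integrals one has the quasi-shuffle product and the contracting arborification $\arb^c$. On words, the two calculi are related by Hoffman's exponential $\exp_H$ \cite{EMPW,Hoffman00}.

Bruned, Curry and Ebrahimi-Fard \cite[Theorem 2]{BCE} lifted this relation to trees. They showed that the map $\Psi_v$ which contracts subtrees in all possible ways, with inverse tree factorials as weights, is the only Hopf algebra automorphism that satisfies
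\begin{equation}
\label{eq:main}
	\arb^c\circ\Psi_v=\exp_H\circ\,\arb
\end{equation}
and whose adjoint is a pre-Lie morphism. They also computed the adjoint, and recognised in it the canonical extension of Marcus. Later works \cite{BFT,Ferrucci} quote the theorem from \cite{BCE}, and we know of no other proof. The original argument expands both sides of \eqref{eq:main} over orderings of the vertices and iterated compositions, and matches the coefficient of every word. It also draws on
\begin{enumerate}
	\item the cointeraction of two bialgebras of forests \cite{CEM}, extended to decorated trees;
	\item the description of the adjoint of a translation of rough paths \cite{BCFP};
	\item Hoffman's isomorphism theorem \cite{Hoffman00};
	\item the freeness of the pre-Lie algebra of rooted trees \cite{CL}.
\end{enumerate}

In this note we compute only the coefficients of words of length one, and we assume none of these four results. The adjoint is a pre-Lie morphism because $\Psi_v$ is a coalgebra morphism which does not change the number of trees in a forest. Uniqueness, which is only indicated in \cite{BCE}, comes from one induction. All that we take for granted is that the three Hopf algebras in the statement are indeed Hopf algebras.

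The tools are classical. That a coalgebra morphism into words is determined by its one-letter terms is part of the cofreeness of the tensor coalgebra \cite[\textsection 1.2]{LV}. This principle underlies the universal property of Aguiar, Bergeron and Sottile \cite{ABS}, its extension to quasi-shuffle algebras by Foissy \cite{Foissy}, and the treatment of Hoffman's maps by Foissy, Patras and Thibon \cite{FPT}. Closest to our use of it is the work of Bellingeri, Ferrucci and Tapia \cite{BFT}, who apply it to compare Hoffman's isomorphism with their own, while referring to \cite{BCE} for \eqref{eq:main}. A related compatibility of $\arb^c$ with contractions is due to Ebrahimi-Fard, Fauvet and Manchon \cite[Theorem 12]{EFM}. Our two lemmas are also known, and we include direct proofs. What we add is the route from these elementary facts to the full theorem.

\medskip

The note has four sections. Notation is fixed in \textsection\ref{sect:Hopf}. In \textsection\ref{sect:duality} we prove the two lemmas, on contraction and on grafting. The theorem is stated and proved in \textsection\ref{sect:Hoffman}.


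\section{Forests, words and Hopf algebras}
\label{sect:Hopf}

We work over a field $k$ of characteristic zero. The alphabet $A$ is any commutative semigroup, and the product of $i_1,\ldots,i_n\in A$ is written $[i_1\cdots i_n]$. For a non-empty word $w$ or $A$-decorated forest $F$, the letter $[w]$ or $[F]$ is the product of all its letters or decorations.

\subsection{The BCK Hopf algebra}

Forests are rooted, non-planar and decorated by $A$. A forest $F$ has vertex set $V(F)$, edge set $E(F)$, $|F|$ vertices and $\sigma(F)$ automorphisms. The empty forest is $\one$, and trees are non-empty. Joining the roots of $F$ to a new root decorated by $i$ gives the tree $B^i_+(F)$, and $\bullet_i:=B^i_+(\one)$. The tree factorial is defined by
\begin{equation}
\label{eq:factorial}
	\one!=1,\qquad (FG)!=F!\,G!,\qquad B^i_+(F)!=(|F|+1)\,F!,
\end{equation}
and the Connes--Moscovici coefficient of a tree is $\mathrm{cm}(\tau):=|\tau|!/(\tau!\,\sigma(\tau))$.

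A \emph{cut} of $F$ is a splitting of its vertices into two possibly empty induced subforests $(F',F'')$, such that the parent of a vertex of $F''$, if it has one, lies in $F''$. The Butcher--Connes--Kreimer Hopf algebra $\HB$ \cite{CK} has the forests as a basis, disjoint union as product, and the coproduct
\[
	\Delta(F)=\sum_{\text{cuts}}F'\otimes F''.
\]
Its counit $\varepsilon$ is the coefficient of $\one$. We write $p$ for the linear projection of $\HB$ which fixes trees and kills all other forests.

\subsection{Shuffles and quasi-shuffles}

Let $k\langle A\rangle$ be the span of the words over $A$. The empty word is $\one$, the length of $w$ is $|w|$, and $\triangle(w)=\sum_{w=w'w''}w'\otimes w''$ is the deconcatenation coproduct. The quasi-shuffle product has unit $\one$ and satisfies
\begin{equation}
\label{eq:qsh}
	iu\star jw=i(u\star jw)+j(iu\star w)+[ij](u\star w)
\end{equation}
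for letters $i,j$ and words $u,w$. Omitting the last term defines the shuffle product $\shuffle$. Together with $\triangle$, these products give the commutative Hopf algebras $\mathcal H_\star$ and $\mathcal H_{\shuffle}$ \cite{Hoffman00}.

We write $\pi$ for the linear projection of $k\langle A\rangle$ which fixes letters and kills all other words. A one-letter word occurs in \eqref{eq:qsh} only in the last term, and only if $u=w=\one$. With the bracket extended bilinearly, this says that
\begin{equation}
\label{eq:piqsh}
	\pi(u\star w)=[\pi(u)\,\pi(w)]\qquad\text{for non-empty words } u,w.
\end{equation}

\subsection{Arborification}

\'Ecalle's arborification $\arb\colon\HB\to\mathcal H_{\shuffle}$ and contracting arborification $\arb^c\colon\HB\to\mathcal H_\star$ (see \cite{FM}) are the unital algebra morphisms defined by
\[
	\arb(B^i_+(F))=\arb(F)\,i,\qquad \arb^c(B^i_+(F))=\arb^c(F)\,i.
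\]
Both are coalgebra morphisms. Indeed, they send non-empty forests to combinations of non-empty words. Compatibility with the coproducts passes from $F$ and $G$ to $FG$ by multiplicativity. It passes from $F$ to $B^i_+(F)$ because, with $R^i(w):=wi$,
\begin{align*}
	\Delta B^i_+(F)&=B^i_+(F)\otimes\one+(\id\otimes B^i_+)\Delta(F),\\
	\triangle R^i(w)&=R^i(w)\otimes\one+(\id\otimes R^i)\triangle(w).
\end{align*}


\section{Substitution and duality}
\label{sect:duality}

For $S\subseteq E(F)$, let $F_S$ be the forest with all the vertices of $F$ but only the edges in $S$. Let $F/S$ be obtained from $F$ by shrinking each tree $\tau$ of $F_S$ to a vertex decorated by $[\tau]$. Given a character $v$ of the algebra of forests, put
\begin{equation}
\label{eq:Psi}
	\Psi_v(F):=\sum_{S\subseteq E(F)}v(F_S)\,F/S.
\end{equation}
The $F_S$ are the full subforests of \cite{BCE}, so this is the map denoted there by $\Psi_v=(v\otimes\id)\circ\Phi$.

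\begin{lemma}[cf.\ \cite{CEM}]
\label{lem:contract}
If $v(\bullet_i)=1$ for all $i\in A$, then $\Psi_v$ is a Hopf algebra automorphism of $\HB$ which commutes with $p$.
\end{lemma}

\begin{proof}
Edges are chosen independently in each tree, so $\Psi_v$ is an algebra morphism. Contraction preserves the number of trees, so $\Psi_v$ commutes with $p$ and preserves $\varepsilon$. It is bijective, since $\Psi_v(F)$ is $F$ plus a combination of forests with fewer vertices. Finally, the cuts of $F/S$ are the cuts of $F$ that sever no edge of $S$. Choosing the cut first and $S$ second therefore gives
\[
	\Delta\Psi_v(F)
	=\sum_{\text{cuts of }F}\ \sum_{\substack{S'\subseteq E(F')\\ S''\subseteq E(F'')}}
	v(F'_{S'})\,v(F''_{S''})\;F'/S'\otimes F''/S''
	=(\Psi_v\otimes\Psi_v)\Delta(F).\qedhere
\]
\end{proof}

Linear forms on $\HB$ are multiplied by convolution, $x*y:=(x\otimes y)\circ\Delta$. Let $d_G(F)$ be the number of isomorphisms of decorated rooted forests from $G$ to $F$. This is $\sigma(G)$ if $F=G$ and zero otherwise. We extend $d_G$ linearly in $G$. For a tree $\tau$ and a forest $G$, put
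\[
	\tau\triangleright G:=\sum_{s\in V(G)}\tau\to_s G,
\]
where $\tau\to_s G$ is obtained from $\tau G$ by making $s$ the parent of the root of $\tau$.

Let $\mathfrak g$ be the space of infinitesimal characters, that is, of forms vanishing on $\ker p=k\one\oplus(\ker\varepsilon)^2$. Its elements are the formal series $\sum_\tau c_\tau d_\tau$ over trees. It carries the pre-Lie product of grafting, $d_{\tau_1}\triangleright d_{\tau_2}:=d_{\tau_1\triangleright\tau_2}$. This product and the identities below extend termwise to series, since only finitely many terms contribute to the value on a given forest.

\begin{lemma}[cf.\ \cite{CK,Hoffman03}]
\label{lem:graft}
For a tree $\tau$ and a forest $G$ we have
\[
	d_\tau*d_G=d_{\tau G}+d_{\tau\triangleright G}.
\]
In particular, $x\triangleright y=(x*y)\circ p$ for all $x,y\in\mathfrak g$.
\end{lemma}

\begin{proof}
The number $(d_\tau*d_G)(F)$ counts the bijections $V(\tau)\sqcup V(G)\to V(F)$ that map $\tau$ and $G$ isomorphically onto the parts $F'$ and $F''$ of a cut. The only edge such a cut can sever joins the root of $F'$ to its parent. Hence these bijections are exactly the isomorphisms onto $F$ from $\tau G$ or from one of the forests $\tau\to_s G$, and each arises once. For the second claim, take $G$ to be a tree and note that $d_{\tau G}\circ p=0$.
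\end{proof}

The adjoint of a Hopf algebra endomorphism $\Theta$ of $\HB$ is $\Theta^*(x):=x\circ\Theta$. It respects $*$, and it maps $\mathfrak g$ to itself because $\Theta$ preserves $k\one\oplus(\ker\varepsilon)^2$. To say that the adjoint is a pre-Lie morphism means that its restriction to $\mathfrak g$ respects $\triangleright$.


\section{The arborified Hoffman exponential}
\label{sect:Hoffman}

Hoffman's exponential is the linear map with $\exp_H(\one)=\one$ and
\[
	\exp_H(w):=\sum_{w=w_1\cdots w_m}\frac{[w_1]\cdots[w_m]}{|w_1|!\cdots|w_m|!},
\]
where the sum runs over the factorisations of $w$ into non-empty blocks. It is bijective, since $\exp_H(w)$ is $w$ plus a combination of shorter words. It is a coalgebra morphism, since dividing $w$ into blocks and then deconcatenating between blocks is the same as deconcatenating $w$ and then dividing both halves into blocks. We need nothing else about it.

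\begin{theorem}[{\cite[Theorem 2]{BCE}}]
\label{thm:main}
Let $v(F):=1/F!$. Then $\Psi_v$ is the unique Hopf algebra automorphism of $\HB$ with the following two properties.
\begin{enumerate}
	\item It makes the following diagram commute:
	\[
	\begin{CD}
		\HB @>{\Psi_v}>> \HB\\
		@V{\arb}VV @VV{\arb^c}V\\
		\mathcal H_{\shuffle} @>{\exp_H}>> \mathcal H_\star
	\end{CD}
	\]
	\item Its adjoint is a pre-Lie morphism.
\end{enumerate}
Moreover, with each tree $\tau$ identified with $d_\tau$,
\begin{equation}
\label{eq:adjoint}
	\Psi_v^*(\bullet_i)=\sum_{[\tau]=i}\frac{\mathrm{cm}(\tau)}{|\tau|!}\,\tau.
\end{equation}
\end{theorem}

An example shows what has to be checked. For $\tau=B^l_+(\bullet_i\bullet_j)$ we have $\arb(\tau)=ijl+jil$, so the one-letter term of $\exp_H\arb(\tau)$ is $\frac{2}{3!}[ijl]$. On the other side,
\[
	\Psi_v(\tau)=\tau+\tfrac12B^{[il]}_+(\bullet_j)+\tfrac12B^{[jl]}_+(\bullet_i)
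	+\tfrac13\bullet_{[ijl]}.
\]
Under $\arb^c$ only the last summand produces a one-letter term, namely $\frac13[ijl]$.

\begin{proof}
By Lemma~\ref{lem:contract}, $\Psi_v$ is a Hopf algebra automorphism.

\smallskip
\noindent\emph{The diagram.}
Let $f$ be either $\arb^c\Psi_v$ or $\exp_H\arb$. It is a coalgebra morphism with $f(\one)=\one$. For $F\neq\one$, the element $f(F)$ is thus a combination of non-empty words. On such a word, $(\id\otimes\pi)\triangle$ splits off the last letter, and concatenation puts it back. Hence
\[
	f(F)=\sum_{\text{cuts},\ F''\neq\one}f(F')\cdot\pi f(F''),
\]
where the dot is concatenation. Since $|F'|<|F|$, this recursion determines $f$ from $\pi f$. It is therefore enough to prove that
\begin{equation}
\label{eq:letters}
	\pi\arb^c\Psi_v(F)=\frac{[F]}{F!}=\pi\exp_H\arb(F)\qquad\text{for } F\neq\one.
\end{equation}

For the first equality, note that $\pi\arb^c(B^i_+(G))=\pi(\arb^c(G)\,i)$ is $i$ if $G=\one$, and zero otherwise. By \eqref{eq:piqsh}, the map $\pi\arb^c$ then kills every forest that has an edge, and sends any other non-empty forest $G$ to $[G]$. So only $S=E(F)$ contributes in \eqref{eq:Psi}, and it gives $v(F)[F]=[F]/F!$.

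For the second, observe that $\arb(F)$ is a sum of, say, $N(F)$ words, counted with multiplicity. Each is an arrangement of the decorations of $F$, and is sent to $[F]/|F|!$ by $\pi\exp_H$. By the definition of $\arb$,
\[
	N(\one)=1,\qquad N(FG)=\binom{|F|+|G|}{|F|}N(F)N(G),\qquad N(B^i_+(F))=N(F).
\]
Thus $|F|!/N(F)$ satisfies the recursion \eqref{eq:factorial} and equals $F!$. (This is the hook length formula \cite[\textsection 5.1.4]{Knuth}.) We have proved \eqref{eq:letters}, and with it property (1).

\smallskip
\noindent\emph{The adjoint.}
For $x,y\in\mathfrak g$, Lemmas~\ref{lem:contract} and~\ref{lem:graft} give
\[
	\Psi_v^*(x\triangleright y)=(x*y)\circ p\circ\Psi_v=(x*y)\circ\Psi_v\circ p
	=\Psi_v^*(x)\triangleright\Psi_v^*(y),
\]
which is property (2). Further, $F/S=\bullet_i$ exactly when $F$ is a tree, $S=E(F)$ and $[F]=i$. Hence $\Psi_v^*(d_{\bullet_i})=\sum_{[\tau]=i}d_\tau/(\tau!\,\sigma(\tau))$, which is \eqref{eq:adjoint}.

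\smallskip
\noindent\emph{Uniqueness.}
Let $\Theta$ be any Hopf algebra automorphism with properties (1) and (2), and put $\Xi:=\Psi_v^{-1}\Theta$. Then $\Xi^*$ respects both $*$ and $\triangleright$, and it fixes $d_{\one}=\varepsilon$. Property (1) for $\Psi_v$ and for $\Theta$ gives
\[
	\exp_H\arb\,\Xi=\arb^c\Theta=\exp_H\arb,
\]
so $\arb\,\Xi=\arb$. As $d_{\bullet_i}(F)$ is the coefficient of the word $i$ in $\arb(F)$, it follows that $\Xi^*$ fixes every $d_{\bullet_i}$.

Suppose that some $d_F$ is not fixed. Call the sum of the distances from the vertices of a forest to their roots its \emph{depth}. Choose such an $F$ with $|F|$ minimal and, subject to this, with maximal depth, which is possible since the depth is at most $|F|^2$. Then $|F|\geq2$. So there are a tree $\tau$ and a forest $G$ such that either $F=\tau G$ with $G\neq\one$, or $F=B^i_+(\tau G)$. Lemma~\ref{lem:graft} and the definition of grafting give, respectively,
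\[
	d_F=d_\tau*d_G-d_{\tau\triangleright G},
	\qquad
	d_F=d_\tau\triangleright d_{B^i_+(G)}-d_{B^i_+(\tau\triangleright G)}.
\]
In both cases the two factors of the product have fewer vertices than $F$. The forests in the subtracted term have $|F|$ vertices and greater depth, because $\tau$ has been moved away from the roots. Hence $\Xi^*$ fixes the right-hand side, a contradiction. Since the $d_F$ separate the elements of $\HB$, we conclude that $\Xi=\id$ and $\Theta=\Psi_v$.
\end{proof}

\begin{rmk}
The last paragraph merges two familiar arguments: single vertices generate all trees under grafting, and trees generate all forests under the Grossman--Larson product. See \cite{CL,OG} for the stronger structure theorems.
\end{rmk}

\begin{rmk}
Hoffman's theorem \cite{Hoffman00} is a consequence. The algebra morphism $\arb$ is surjective, since every non-empty word is the image of a ladder tree, and $\exp_H\arb=\arb^c\Psi_v$ is an algebra morphism. So the bijective coalgebra morphism $\exp_H\colon\mathcal H_{\shuffle}\to\mathcal H_\star$ is multiplicative, and hence a Hopf algebra isomorphism.
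\end{rmk}

\begin{rmk}
Local finiteness of $A$, assumed in \cite{BCE}, is not needed, as \eqref{eq:adjoint} makes sense as a formal series. One may also allow $[ij]=0$, with the convention that a word or forest with a zero decoration vanishes. The proofs are unchanged.
\end{rmk}


\end{document}
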